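\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\de}{\partial}

\begin{document}

\title[Projectively induced $\T^n$-invariant K\"ahler--Einstein metrics]{An elementary classification of projectively induced $\T^n$-invariant K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55; 32Q20; 32Q40; 35J96}
\keywords{K\"ahler--Einstein metrics; K\"ahler immersions; torus actions; diastasis; Monge--Amp\`ere equation.}

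\begin{abstract}
We give a short, self-contained proof that a K\"ahler immersion of a $\T^n$-invariant K\"ahler--Einstein manifold into $\CP^N$ has as its image an open subset of a product of projective spaces. The result is due to Manno and Salis for $n\le 6$ and to Huang for arbitrary $n$. Our proof works in every dimension and uses no completion theorem, no classification of polytopes and no uniqueness theorem for K\"ahler--Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem}
A \emph{K\"ahler immersion} is a holomorphic isometric immersion. Calabi \cite{Cal} characterized, through a distinguished K\"ahler potential, the metrics that locally admit such an immersion into a complex space form. It is much harder to decide which K\"ahler--Einstein metrics pass his test. When the target is flat or hyperbolic, the immersion must be totally geodesic \cite{Um}. When the target is projective, the answer is known in codimension one \cite{Ch} and two \cite{Ts}, but not in general.

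\begin{dfn}
Let $g_{FS}$ be the metric on $\CP^N$ with K\"ahler form $\frac i2\de\bar\de\log\|Z\|^2$. A K\"ahler manifold is \emph{projectively induced} if it has a K\"ahler immersion into $(\CP^N,g_{FS})$ for some finite $N$.
\end{dfn}

Projectively induced K\"ahler--Einstein manifolds are expected to be locally isometric to flag manifolds (see \cite[Chap.~4]{LZ}). We consider this question when a torus of maximal dimension acts.

\subsection{Description of the main result}

\begin{dfn}[\cite{MS}]
A connected K\"ahler manifold of complex dimension $n$ is \emph{$\T^n$-invariant} if it carries an effective holomorphic Hamiltonian action of the real torus $\T^n$ that fixes some point.
\end{dfn}

Compact toric K\"ahler manifolds are examples, but completeness is not required.

\begin{theor}\label{main}
Let $(M,g)$ be a $\T^n$-invariant K\"ahler--Einstein manifold, $n\ge1$, and let $\varphi:M\to\CP^N$ be a K\"ahler immersion. Then there are positive integers $q,n_1,\dots,n_\ell$, with $n_1+\dots+n_\ell=n$, such that $\varphi$ is the composition of a holomorphic local isometry from $M$ to
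\begin{equation}\label{model}
\Big(\CP^{n_1}\times\dots\times\CP^{n_\ell},\ \frac qG\big((n_1+1)g_{FS}\oplus\dots\oplus(n_\ell+1)g_{FS}\big)\Big)
\end{equation}
and a K\"ahler embedding of \eqref{model} into $\CP^N$. Here $G=\gcd(n_1+1,\dots,n_\ell+1)$.

In particular, $\varphi(M)$ is an open subset of \eqref{model}. So is $M$ itself if $\varphi$ is injective, and $M$ is the whole product if $g$ is complete. Conversely, every product \eqref{model} is a projectively induced $\T^n$-invariant K\"ahler--Einstein manifold.
\end{theor}

For $n\le6$ this is the main theorem of Manno and Salis \cite{MS}. Two points about its formulation need comment.

\begin{rem}
(a) In \cite[Conjecture~2]{MS} the weights are printed as $qG^{1-\ell}\prod_{j\ne i}(n_j+1)$. This is a slip, since the product is Einstein only when the weights are proportional to the numbers $n_i+1$. The normalized statement treated there, \cite[Conjecture~3]{MS}, has the weights \eqref{model} with $q=G$.

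(b) As noted in \cite{Hu}, the words ``open subset'' cannot refer to $M$ itself for arbitrary non-injective $\varphi$. For instance, puncture the moment triangle of $\CP^2$ at an interior point and pull back its universal covering by the moment map. The resulting covering of an open subset of $\CP^2$ satisfies all the hypotheses and has infinite volume.
\end{rem}

The theorem was first obtained for toric manifolds with $n\le4$ in \cite{ALZ} and for $n=2$ in \cite{MS2}. The proof in \cite{MS} extends $M$ to a compact toric manifold by Hulin's theorem \cite{Hul}, and applies results of Delzant, McDuff and Berman--Berndtsson. It then goes through \O bro's lists of smooth reflexive polytopes. Di Scala and Sombra \cite{DS} isolated a divisibility condition that passes to the faces of the moment polytope, and used it to exclude several infinite families.

The closest work to ours is that of Huang \cite{Hu}, who proved the theorem for all $n$. He also starts from Hulin's completion. Building on \cite{DS}, he classifies the two-dimensional faces by means of a count of poles, Noether's formula and the $(-1)$-curves of toric surfaces. He then identifies the polytope by a criterion of Wiemeler and Yu--Masuda together with a lattice argument, and the metric by the Bando--Mabuchi theorem \cite{BM}.

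What is new here is the proof. We keep Huang's count of poles, but make it at a single fixed point and extract from it only a sign (Lemma~\ref{sign}). A degree estimate (Lemma~\ref{degree}) then produces the product of projective spaces directly, and one integration by parts determines the metric. None of the results just listed is assumed. The tools we need are the Nullstellensatz, Puiseux parametrizations, the Cauchy--Binet formula and the divergence theorem.

\subsection*{Notation and conventions}
We write $\N=\{0,1,2,\dots\}$, $x^I=x_1^{I_1}\cdots x_n^{I_n}$ and $\de_j=\de/\de x_j$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $\mathbf 1=e_1+\dots+e_n$. The \emph{support} of a polynomial is the set of exponents of its nonzero terms.

\section{Proof of Theorem \ref{main}}

\subsection{Strategy of the proof}
In Section~\ref{reduction} we encode the metric near a fixed point by a polynomial $P$ that solves a Monge--Amp\`ere equation. In Section~\ref{restrictions} we read off integers $k_i$ and $a_{ij}$ from the coordinate axes, and use the coordinate planes to show that $a_{ij}\ge0$. In Section~\ref{degrees} we bound the support of $P$ in terms of these integers. The bound splits the variables into blocks, one for each projective factor. In Section~\ref{final} we homogenize $P$ in each block and show that it is a product of powers of linear forms.

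\subsection{Reduction to polynomial solutions of a Monge--Amp\`ere equation}\label{reduction}
For a nonzero polynomial $P$ in $x_1,\dots,x_n$, put
\[
\mu_j=\frac{x_j\,\de_jP}{P},\qquad J_P=\det(\de_l\mu_j)_{1\le j,l\le n}.
\]
In the logarithmic coordinates $x_j=e^{t_j}$, the function $u(t)=\log P$ satisfies
\begin{equation}\label{logcoord}
\frac{\de u}{\de t_j}=\mu_j,\qquad \det D^2u=x^{\mathbf 1}J_P .
\end{equation}
If instead $x_j=|z_j|^2$, then
\begin{equation}\label{cplx}
\det\Big(\frac{\de^2\log P}{\de z_j\de\bar z_l}\Big)=J_P .
\end{equation}
Indeed, multiplying the $(j,l)$ entry of this matrix by $z_j\bar z_l$ gives $D^2u$. This proves \eqref{cplx} off the coordinate hyperplanes, and it extends to them by continuity.

\begin{dfn}
A polynomial $P$ with nonnegative coefficients and $P(0)>0$ is \emph{admissible} if, for some $c>0$ and $s\in\R$,
\begin{equation}\label{MA}
J_P=c\,P^{-s}\qquad\text{on }(0,\infty)^n .
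\end{equation}
\end{dfn}

\emph{Rescaling}, that is, multiplying $P$ and the variables by positive constants, preserves admissibility, the support and the exponent $s$. The following reduction is known (cf.\ \cite[Section~2.2]{MS}).

\begin{lem}\label{diastasis}
In the setting of Theorem~\ref{main}, let $o$ be a fixed point. In suitable holomorphic coordinates $z$ centered at $o$,
\begin{equation}\label{monomial}
\varphi(z)=\Big[\sum_{I\in\I}z^IF_I\Big],
\end{equation}
where $\I\subset\N^n$ is finite, the vectors $F_I\in\C^{N+1}$ are nonzero and pairwise orthogonal, and $P=\sum_{I\in\I}\|F_I\|^2x^I$ is admissible.
\end{lem}

\begin{proof}
The torus acts by holomorphic isometries. Take a holomorphic chart $\psi$ with values in $T_oM$ such that $\psi(o)=0$ and $d\psi_o=\mathrm{id}$. The average of $(d\theta_o)^{-1}\circ\psi\circ\theta$ over $\theta\in\T^n$ is a chart in which the action is linear, and we may assume the action diagonal. An isometry of a connected manifold is determined by its $1$-jet at a point, so this representation is faithful. For dimension reasons it consists of all the rotations $z_j\mapsto e^{i\theta_j}z_j$.

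Near $o$, choose a holomorphic lift $F=\sum z^IF_I$ of $\varphi$ with $\langle F(z),F(0)\rangle\equiv1$. Then $\log\|F\|^2$ is a K\"ahler potential whose Taylor series has no purely holomorphic or purely antiholomorphic terms (Calabi's diastasis). Such a potential is unique, because two potentials differ by the real part of a holomorphic function. Hence
\[
\|F\|^2=\sum_{I,I'}\langle F_I,F_{I'}\rangle z^I\bar z^{I'}
\]
is invariant under rotations. The $F_I$ are therefore pairwise orthogonal, at most $N+1$ of them are nonzero, and $\|F\|^2=P(|z_1|^2,\dots,|z_n|^2)$ with $P(0)=1$.

Write $\mathrm{Ric}(g)=2s\,g$. By \eqref{cplx}, $\log J_P+s\log P$ is a pluriharmonic function of $z$. It is invariant under rotations, hence constant. This gives \eqref{MA} near the origin, and on the whole orthant by analyticity.
\end{proof}

Theorem~\ref{main} will follow from a statement about polynomials.

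\begin{prop}\label{algebraic}
If $P$ is admissible, there is a partition of $\{1,\dots,n\}$ into blocks $B$ such that, after rescaling,
\begin{equation}\label{product}
P=\prod_B\Big(1+\sum_{j\in B}x_j\Big)^{k_B},
\end{equation}
where the $k_B$ are positive integers with $s\,k_B=|B|+1$.
\end{prop}

From now on $P=\sum_{I\in\I}b_Ix^I$ is an admissible polynomial with support $\I$.

\subsection{Restrictions to the coordinate axes and planes}\label{restrictions}
The function $J_P$ is holomorphic on the connected set $\{P\ne0\}\subset\C^n$. Analytic continuation of \eqref{MA} shows that it is locally a branch of $cP^{-s}$, so it has no zeros there.

For $S\subset\{1,\dots,n\}$, let $P_S$ be the restriction of $P$ to $\C^S=\{x_j=0\text{ for all }j\notin S\}$. On this subspace, the row of $(\de_l\mu_j)$ with index $j\notin S$ is $(\de_jP/P)\,e_j$. Therefore
\begin{equation}\label{adjunction}
J_P=J_{P_S}\prod_{j\notin S}\frac{\de_jP}{P}\qquad\text{on }\C^S\cap\{P\ne0\}.
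\end{equation}
All the factors are holomorphic on that set, so
\begin{equation}\label{nozero}
J_{P_S}\text{ and }\de_jP\ (j\notin S)\text{ have no zeros on }\C^S\cap\{P\ne0\}.
\end{equation}
This is a local form of the heredity property of \cite{DS}. For $S=\emptyset$ it gives $\de_jP(0)>0$ for all $j$.

The next lemma goes back to \cite[Lemma~2.8]{MS2}; see also \cite[Section~2.4]{MS} and \cite{DS}.

\begin{lem}\label{axes}
After rescaling, there are integers $k_i\ge1$ and $a_{ij}\le k_i$ $(i\ne j)$ such that
\begin{equation}\label{axis}
P(xe_i)=(1+x)^{k_i},\qquad \de_jP(xe_i)=k_j(1+x)^{k_i-a_{ij}}\qquad(x\in\C).
\end{equation}
They satisfy
\begin{equation}\label{relations}
s\,k_i=2+\sum_{j\ne i}a_{ij},\qquad k_ja_{ij}=k_ia_{ji}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $p(x)=P(xe_i)$ has degree $k_i\ge1$. Let $\rho_1,\dots,\rho_r$ be its distinct roots, all nonzero, and $m_1,\dots,m_r$ their multiplicities. The rational function
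\[
\frac{xp'}{p}-k_i=\sum_{\alpha=1}^r\frac{m_\alpha\rho_\alpha}{x-\rho_\alpha}
\]
has exactly $r$ poles, all simple, so its zero at infinity has order at most $r$. Its derivative $J_p$ thus vanishes at infinity to order at most $r+1$. On the other hand, $J_p$ has $r$ double poles and, by \eqref{nozero}, no zeros in $\C$. So that order is $2r$, and $r=1$.

Since $p(0)$ and $p'(0)$ are positive, the only root is negative, and a rescaling gives the first formula in \eqref{axis} for every $i$. The polynomial $\de_jP(xe_i)$ equals $k_j$ at $x=0$ and, by \eqref{nozero}, can vanish only at $x=-1$. This gives the second formula.

Now $J_p=k_i(1+x)^{-2}$. Comparing the exponents of $1+x$ in \eqref{MA} and in \eqref{adjunction} with $S=\{i\}$ yields the first relation in \eqref{relations}. The second follows from $k_j(k_i-a_{ij})=\de_i\de_jP(0)=k_i(k_j-a_{ji})$.
\end{proof}

We keep the normalization \eqref{axis}. In the next proof, identity \eqref{count} and the pole orders (i) and (ii) are local versions of results of Huang \cite[Sections~3--5]{Hu}. We prove them without any hypothesis on the Newton polygon.

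\begin{lem}\label{sign}
For all $i\ne j$ we have $a_{ij}\ge0$.
\end{lem}

\begin{proof}
Take $(i,j)=(1,2)$ and put $p(x,y)=P(x,y,0,\dots,0)$. Let $f$ run over the distinct irreducible factors of $p$ in $\C[x,y]$, normalized by $f(0,0)=1$. By \eqref{nozero} and the Nullstellensatz,
\[
J_p=C\prod_f f^{-\nu_f}
\]
with $C\ne0$ and $\nu_f\in\Z$. By \eqref{axis}, $f(x,0)=(1+x)^{d_f}$ with $d_f\ge0$, and at least one $d_f$ is positive. The computation \eqref{adjunction}, applied to $p$, gives $J_p(x,0)=k_1k_2(1+x)^{-2-a_{12}}$. Hence
\begin{equation}\label{count}
2+a_{12}=\sum_f\nu_fd_f .
\end{equation}

\smallskip
(i) \emph{If $d_f>0$ and $f\ne1+x$, then $\nu_f=3$.}

We have $f(-1,0)=0$ and $f(x,0)\not\equiv0$. Puiseux's theorem \cite[Chap.~7]{Fi} then provides an integer $\kappa\ge1$ and a holomorphic germ $\xi$ with $\xi(0)=-1$ and $f(\xi(\zeta),\zeta^\kappa)\equiv0$. The germ is not constant, since $1+x$ does not divide $f$. In complex logarithmic coordinates $x=e^{t_1}$, $y=e^{t_2}$, this branch of the curve $f=0$ is a graph
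\[
t_1=\gamma(t_2)=\log\xi(e^{t_2/\kappa})=\sum_{\alpha\ge0}c_\alpha e^{\alpha t_2/\kappa},\qquad \operatorname{Re}t_2\ll0 .
\]
Some $c_\alpha$ with $\alpha>0$ is nonzero, so $\gamma''\not\equiv0$.

On the curve $f=0$ there are only finitely many points where $df$ or another factor of $p$ vanishes. Choose a point of the graph that is not one of these and where $\gamma''\ne0$. Near it, $f$ is a nonvanishing multiple of $\eta=t_1-\gamma(t_2)$. Thus $\log p$ is the sum of $m\log\eta$ and a holomorphic function, where $m\ge1$ is the multiplicity of $f$ in $p$. The matrix
\[
D^2(m\log\eta)=-\frac m{\eta^2}\begin{pmatrix}1&-\gamma'\\-\gamma'&(\gamma')^2+\eta\gamma''\end{pmatrix}
\]
has determinant $m^2\gamma''\eta^{-3}$, and adding a holomorphic matrix changes the determinant by $O(\eta^{-2})$. By \eqref{logcoord}, $\nu_f=3$.

\smallskip
(ii) \emph{If both $1+x$ and $1+y$ divide $p$, then $\nu_{1+x}=2$.}

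Write $p=(1+x)^mR$ with $R(-1,y)\not\equiv0$. At a general point of the line $x=-1$, the only singular term in the matrix defining $J_p$ is the summand $m(1+x)^{-2}$ of its first diagonal entry. Hence
\[
\big((1+x)^2J_p\big)\big|_{x=-1}=m\,\frac{d}{dy}\,\frac{y\,\de_yR(-1,y)}{R(-1,y)} .
\]
Since $R(-1,-1)=0$, the fraction has a pole at $y=-1$. Its derivative is therefore not identically zero, which proves (ii).

\smallskip
If $1+x$ does not divide $p$, then \eqref{count} and (i) give $a_{12}\ge1$. If $1+y$ does not divide $p$, then by symmetry $a_{21}\ge1$, so $a_{12}>0$ by \eqref{relations}. If both divide $p$, then \eqref{count}, (i) and (ii) give $a_{12}\ge0$.
\end{proof}

\subsection{A degree estimate and the splitting of the variables}\label{degrees}
By \eqref{axis}, the support $\I$ contains the points
\begin{equation}\label{points}
k_ie_i,\qquad(k_i-1)e_i,\qquad(k_i-a_{ij})e_i+e_j\quad(j\ne i).
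\end{equation}
Because the coefficients of $P$ are nonnegative, these few points control all the others.

\begin{lem}\label{degree}
For every $I\in\I$ and every $i$ we have $I_i+\sum_{j\ne i}a_{ij}I_j\le k_i$.
\end{lem}

\begin{proof}
Let $\hat I$ be the column vector $(1,I)\in\Z^{n+1}$. Taking a Schur complement and applying the Cauchy--Binet formula, we get the known expansion (cf.\ \cite{KS,DS})
\[
P^{n+1}\det D^2u=\det\Big(\sum_{I\in\I}b_Ix^I\,\hat I\hat I^{\,T}\Big)
=\sum_{\substack{A\subset\I\\|A|=n+1}}\det(\hat I: I\in A)^2\prod_{I\in A}b_Ix^I .
\]
On the positive orthant the left side equals $c\,x^{\mathbf 1}P^{n+1-s}$, and every term on the right is nonnegative. Given a linear form $w$ on $\R^n$, put $x_j=\tau^{w(e_j)}$ and compare orders of growth as $\tau\to+\infty$. For every affinely independent set $A$ of $n+1$ points of $\I$, we obtain
\begin{equation}\label{growth}
\sum_{I\in A}w(I)\le w(\mathbf 1)+(n+1-s)\max_\I w .
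\end{equation}

Take $i=1$, and let $\varepsilon\ge0$ be the least number for which
\[
w(I)=I_1+\sum_{j\ge2}(a_{1j}-\varepsilon)I_j
\]
is at most $k_1$ on $\I$. It exists because $\I$ is finite and its points on the first axis have $I_1\le k_1$. Note that $\max_\I w=w(k_1e_1)=k_1$. We must show that $\varepsilon=0$.

Suppose that $\varepsilon>0$. By minimality, $w(I^*)=k_1$ for some $I^*\in\I$ off the first axis, say with $I^*_2>0$. The $n+1$ points
\[
k_1e_1,\qquad(k_1-1)e_1,\qquad I^*,\qquad(k_1-a_{1j})e_1+e_j\quad(3\le j\le n)
\]
belong to $\I$ and are affinely independent. By \eqref{relations}, $w(\mathbf 1)=sk_1-1-(n-1)\varepsilon$. So \eqref{growth} becomes
\[
(n+1)k_1-1-(n-2)\varepsilon\le(n+1)k_1-1-(n-1)\varepsilon,
\]
a contradiction.
\end{proof}

\begin{lem}\label{blocks}
There is a partition of $\{1,\dots,n\}$ such that, on each block $B$, the $k_i$ have a common value $k_B$, and
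\begin{equation}\label{blockdegree}
s\,k_B=|B|+1,\qquad\sum_{j\in B}I_j\le k_B\quad\text{for all }I\in\I .
\end{equation}
In particular, the degree of an admissible polynomial in any one variable equals the degree of its restriction to the corresponding axis.
\end{lem}

\begin{proof}
Lemma~\ref{degree} with $I=k_je_j$, together with \eqref{relations}, gives $k_ia_{ji}=k_ja_{ij}\le k_i$. In view of Lemma~\ref{sign}, every $a_{ij}$ is thus $0$ or $1$. By \eqref{relations} again, $a_{ij}=a_{ji}$, and $k_i=k_j$ whenever $a_{ij}=1$.

Suppose that $i,j,l$ are distinct and $a_{ij}=a_{il}=1$. Lemma~\ref{degree} with $I=(k_j-a_{jl})e_j+e_l$ gives $k_j-a_{jl}+1\le k_i=k_j$, so $a_{jl}=1$. Hence ``$i=j$ or $a_{ij}=1$'' is an equivalence relation. Take its classes as blocks. Then \eqref{blockdegree} restates the first relation in \eqref{relations} and Lemma~\ref{degree}.
\end{proof}

\subsection{Integration by parts: final steps of the proof of Theorem \ref{main}}\label{final}
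Add a new variable $x_{B,0}$ to each block. By \eqref{blockdegree}, we can homogenize $P$ to a polynomial $Q$ that is homogeneous of degree $k_B$ in the variables of each enlarged block. Since $0$ and the points $k_ie_i$ lie in $\I$, the degree of $Q$ in any single variable of the enlarged block $B$ is exactly $k_B$.

We regard the variables of $Q$ as the squared moduli of homogeneous coordinates on
\[
X=\prod_B\CP^{|B|}.
\]
A standard affine chart $v$ of $X$ is given by selecting one variable in each enlarged block. Let $P^v$ be the polynomial obtained from $Q$ by setting the selected variables equal to $1$.

\begin{lem}\label{charts}
Every $P^v$ is admissible, with the same constants $c$ and $s$ as $P$.
\end{lem}

\begin{proof}
One of the $P^v$ is $P$. It is therefore enough to pass from a chart $v$ for which the claim holds to a chart $v'$ that differs from it in a single block $B$. Put $m=|B|$. Number the variables $y_1,\dots,y_n$ of $P^v$ so that the first $m$ belong to this block and $v'$ selects $y_1$. The variables of $P^{v'}$ are
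\[
y'=\Big(\frac1{y_1},\frac{y_2}{y_1},\dots,\frac{y_m}{y_1},y_{m+1},\dots,y_n\Big),
\qquad\text{and}\qquad P^{v'}(y')=y_1^{-k_B}P^v(y).
\]
In logarithmic coordinates this is a linear change of determinant $-1$, and $\log P^{v'}-\log P^v$ is linear. So the two Hessian determinants agree. Since $sk_B=m+1$, their common value is
\[
c\,y^{\mathbf 1}(P^v)^{-s}=c\,y^{\mathbf 1}y_1^{-m-1}(P^{v'})^{-s}=c\,(y')^{\mathbf 1}(P^{v'})^{-s}.
\]
By \eqref{logcoord}, $P^{v'}$ satisfies \eqref{MA}.

Finally, $P^v$ is admissible and has degree $k_B$ in $y_1$. By the last assertion of Lemma~\ref{blocks}, the monomial $y_1^{k_B}$ occurs in $P^v$. Its coefficient is $P^{v'}(0)$, which is thus positive.
\end{proof}

The next argument is modeled on the link, due to Matsushima \cite{Ma}, between holomorphic vector fields and eigenfunctions of the Laplacian on a K\"ahler--Einstein manifold. Here it reduces to one explicit identity.

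\begin{proof}[Proof of Proposition \ref{algebraic}]
On the chart $v$ of $X$, the function $\log P^v(|z_1|^2,\dots,|z_n|^2)$ is smooth because $P^v(0)>0$. It is plurisubharmonic because the coefficients are nonnegative, and strictly so by \eqref{cplx} and Lemma~\ref{charts}. On overlaps these functions differ by pluriharmonic ones, so they are the potentials of a K\"ahler metric on the compact manifold $X$.

Let $U\subset X$ be the dense open set where no homogeneous coordinate vanishes. We work in the original chart, with $t_j=\log|z_j|^2$, and write $(u^{jl})=(D^2u)^{-1}$. In the holomorphic coordinates $\log z_j$ the matrix of the metric is $D^2u$. So, after multiplying the metric by a constant, for functions $f_1,f_2$ of $t$ we have
\[
\langle\nabla f_1,\nabla f_2\rangle=\sum_{j,l}u^{jl}\frac{\de f_1}{\de t_j}\frac{\de f_2}{\de t_l},
\qquad
\Delta f_1=\operatorname{div}\nabla f_1=\sum_{j,l}u^{jl}\frac{\de^2f_1}{\de t_j\de t_l}.
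\]
Since $\mu_j=\de u/\de t_j$ and $\log\det D^2u=\log c+\sum_lt_l-su$, it follows that on $U$
\begin{equation}\label{laplace}
\Delta t_i=0,\qquad\langle\nabla\mu_j,\nabla t_i\rangle=\delta_{ij},\qquad
\Delta\mu_j=\frac{\de}{\de t_j}\log\det D^2u=1-s\mu_j .
\end{equation}

Fix a block $B$ and an index $i\in B$, and abbreviate $x_0=x_{B,0}$. The functions $\mu_i=x_i\de_iQ/Q$ and $\mu_0=x_0\de_0Q/Q$ are smooth on $X$ and positive on $U$. Euler's identity gives $\mu_0=k_B-\sum_{j\in B}\mu_j$. From \eqref{laplace} and $sk_B=|B|+1$ we get
\begin{equation}\label{laplace0}
\langle\nabla\mu_0,\nabla t_i\rangle=-1,\qquad\Delta\mu_0=1-s\mu_0 .
\end{equation}

In any chart $v$, each of $\de_iQ$ and $\de_0Q$ becomes a polynomial with nonnegative coefficients and positive constant term. Indeed, that term is $k_BP^v(0)$ if the variable of differentiation is selected by $v$. Otherwise it is a linear coefficient of $P^v$, which is positive by \eqref{nozero}. As $\de_iQ$ and $\de_0Q$ have the same multidegree,
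\[
h=\log\frac{\de_iQ}{\de_0Q}
\]
is a smooth function on all of $X$.

On $U$ we have $h=\log\mu_i-\log\mu_0-t_i$. By \eqref{laplace} and \eqref{laplace0},
\begin{align*}
\operatorname{div}(\mu_0\mu_i\nabla h)
&=\operatorname{div}\big(\mu_0\nabla\mu_i-\mu_i\nabla\mu_0-\mu_0\mu_i\nabla t_i\big)\\
&=\mu_0(1-s\mu_i)-\mu_i(1-s\mu_0)-(\mu_0-\mu_i)=0 .
\end{align*}
By continuity the left side vanishes on all of $X$. Multiplying by $h$ and integrating by parts gives $\int_X\mu_0\mu_i|\nabla h|^2=0$, so $h$ is constant. At the origin of the original chart, $\de_iQ=k_B=\de_0Q$ by \eqref{axis}. Hence $\de_iQ=\de_0Q$ identically.

This holds for every $B$ and every $i\in B$, so $Q$ is a polynomial in the sums $x_{B,0}+\sum_{j\in B}x_j$. Homogeneity in each block and $P(0)=1$ now give \eqref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{algebraic} to the polynomial of Lemma~\ref{diastasis}, rescaling the coordinates $z_j$ accordingly. Let $n_1,\dots,n_\ell$ be the sizes of the blocks. We have $s>0$ and $k_B=(|B|+1)/s$. By B\'ezout's identity, $q=G/s$ is an integral combination of the $k_B$, hence a positive integer. Thus $(X,\bigoplus_Bk_Bg_{FS})$ is the manifold \eqref{model}.

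By \eqref{product}, the homogenizations of the $z^I$, $I\in\I$, are all the monomials of multidegree $(k_B)$. The vectors $F_I$ are linearly independent. So the right side of \eqref{monomial} extends to an embedding $\sigma:X\to\CP^N$, namely the Segre--Veronese embedding followed by a linear one. The metric $\sigma^*g_{FS}$ has potential $\log P$, so it equals $\bigoplus_Bk_Bg_{FS}$.

The analytic subset $\varphi^{-1}(\sigma(X))$ of the connected manifold $M$ contains a neighborhood of $o$, and is therefore all of $M$. Hence $\sigma^{-1}\circ\varphi:M\to X$ is a well-defined holomorphic local isometry. Its image is open, and it is an open embedding if $\varphi$ is injective. If $g$ is complete, it is a covering of the simply connected manifold $X$, hence an isomorphism.

Conversely, the product \eqref{model} is toric and has Einstein constant $2G/q$. Choose orthogonal vectors $F_I$ whose squared norms are the coefficients of \eqref{product}, with $k_B=q(|B|+1)/G$. The corresponding map $\sigma$ is a K\"ahler embedding of \eqref{model} into a projective space.
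\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ALZ} C. Arezzo, A. Loi, F. Zuddas, \emph{On homothetic balanced metrics}, Ann. Global Anal. Geom. 41 (2012), 473--491.

\bibitem{BM} S. Bando, T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{Cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{Ch} S. S. Chern, \emph{Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic curvature}, J. Differential Geom. 1 (1967), 21--31.

\bibitem{DS} A. J. Di Scala, M. Sombra, \emph{K\"ahler--Einstein toric submanifolds of the projective space}, J. Geom. Anal. 36 (2026), article 405; arXiv:2512.03617.

\bibitem{Fi} G. Fischer, \emph{Plane Algebraic Curves}, Student Mathematical Library 15, Amer. Math. Soc., 2001.

\bibitem{Hu} S. Huang, \emph{Generalized Einstein Laurent polynomials, toric K\"ahler--Einstein rigidity, and finite exponential families}, preprint (2026), arXiv:2609.18067.

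\bibitem{Hul} D. Hulin, \emph{Sous-vari\'et\'es complexes d'Einstein de l'espace projectif}, Bull. Soc. Math. France 124 (1996), 277--298.

\bibitem{KS} C. C. Kokonendji, V. Seshadri, \emph{On the determinant of the second derivative of a Laplace transform}, Ann. Statist. 24 (1996), 1813--1827.

\bibitem{LZ} A. Loi, M. Zedda, \emph{K\"ahler Immersions of K\"ahler Manifolds into Complex Space Forms}, Lecture Notes of the Unione Matematica Italiana 23, Springer, 2018.

\bibitem{MS2} G. Manno, F. Salis, \emph{2-dimensional K\"ahler--Einstein metrics induced by finite dimensional complex projective spaces}, New York J. Math. 28 (2022), 420--432.

\bibitem{MS} G. Manno, F. Salis, \emph{$\T^n$-invariant K\"ahler--Einstein manifolds immersed in complex projective spaces}, arXiv:2407.12685 (2024). Numbering refers to this preprint. See also \emph{Toric K\"ahler--Einstein manifolds immersed in complex projective spaces}, Differential Geom. Appl. 103 (2026), 102347.

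\bibitem{Ma} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e kaehl\'erienne}, Nagoya Math. J. 11 (1957), 145--150.

\bibitem{Ts} K. Tsukada, \emph{Einstein K\"ahler submanifolds with codimension 2 in a complex space form}, Math. Ann. 274 (1986), 503--516.

\bibitem{Um} M. Umehara, \emph{Einstein Kaehler submanifolds of a complex linear or hyperbolic space}, T\^ohoku Math. J. 39 (1987), 385--389.

\end{thebibliography}

\end{document}
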